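# Boundary stabilization of hyperbolic systems with zero characteristic speeds: the exact decay rate and the undamped case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional linear hyperbolic systems with any numbers of rightward, leftward and zero-speed states, and with bounded measurable coefficients. The best exponential rate achievable by control at one end is shown to be exactly the spectral abscissa of the zero-speed block. A state feedback attains this rate, and finite-dimensional compensators measuring only at the controlled end come arbitrarily close to it. When the abscissa is zero and the coefficients are constant, we give three algebraic conditions that are necessary for asymptotic stabilization, and sufficient under a nondegeneracy hypothesis. We also characterize exponential stabilizability for arbitrary boundary couplings and actuation.

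## 1. Introduction

On $0<x<1$ consider
$$w_t+\Lambda w_x=\Sigma w+\Theta v,\qquad v_t=\Omega w+\Psi v,\tag{1}$$
$$w_+(t,0)=Qw_-(t,0)+U(t),\qquad w_-(t,1)=Rw_+(t,1).\tag{2}$$
Here $w=(w_+,w_-)$ has $m=m_++m_-$ components, with $m_+\ge1$ and $m_-\ge0$, and $v$ has $n\ge1$ components. All coefficients are real, and $\Lambda,\Lambda^{-1},\Sigma,\Theta,\Omega,\Psi\in L^\infty(0,1)$. The first $m_+$ entries of $\Lambda=\operatorname{diag}(\lambda_i(x))$ are positive and the others are negative. Speeds may coincide or cross.

The state is $y=(w,v)\in X=L^2(0,1;\mathbb C^{m+n})$, and inputs belong to $L^2_{\rm loc}$. Write
$$w_{\rm in}=(w_+(0),w_-(1)),\qquad w_{\rm out}=(w_+(1),w_-(0)),\qquad J=\binom IR,$$
$$\omega_\Psi=\operatorname*{ess\,sup}_{x}\ \max\{\operatorname{Re}z:\ z\in\operatorname{spec}\Psi(x)\}.$$

### Previous results

De Andrade, Vazquez, Karafyllis and Krstic [1] treat $m_+=m_-=1$ with constant coefficients. If $\Psi$ is Hurwitz, their full-state backstepping feedback gives exponential stability. They prove necessity of this hypothesis only for a cascade with $m=n=1$ and $\Sigma=\Theta=0$, and expect it in general. They leave general heterodirectional systems and networks open.

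Yong [2] and Wang and Yao [3] obtain exponential stability under dissipativity assumptions on the source terms. According to [5], two 2026 papers extend [1] to input delays, one of them for multi-input systems. I know these two papers only from that account.

For an undamped zero-speed block, the results I know concern
$$w_t+w_x=\Theta v,\qquad v_t=\Omega w,\qquad m=n=1.\tag{$*$}$$
Hu and Wang [4] stabilize $(*)$ asymptotically by proportional feedback when $\Theta\Omega<0$, and show that such feedback fails otherwise. Wang and Yang [5] stabilize it by full-state backstepping when $\Theta\Omega>0$. Their theorem gives no rate.

### New results

A *static feedback* is a law $U=Fy$, with $F$ linear and bounded on $H^1\times L^2$, whose closed loop is a $C_0$-semigroup of solutions on $X$. A *compensator* is a real finite-dimensional system
$$\dot\zeta=A_c\zeta+B_c\,(\text{measurement}),\qquad U=C_c\zeta-Qw_-(t,0).\tag{3}$$
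The growth bound of a semigroup $S$ is $\lim_{t\to\infty} t^{-1}\log\|S(t)\|$.

**Theorem 1 (exact rate).** For every system (1)–(2):

- **(a)** For a residual set of initial states, every input gives $\limsup_{t\to\infty}t^{-1}\log\|y(t)\|\ge\omega_\Psi$.
- **(b)** Some static feedback has growth bound exactly $\omega_\Psi$.
- **(c)** For each $\omega>\omega_\Psi$, some compensator measuring only $w_-(t,0)$ gives a closed loop with growth bound less than $\omega$.

In particular, the system is exponentially stabilizable if and only if $\omega_\Psi<0$.

If $\omega_\Psi>0$, part (a) also excludes asymptotic stabilization. For the borderline case, let the coefficients be constant and $\omega_\Psi=0$. Put $Z=\operatorname{spec}\Psi\cap i\mathbb R$. For $z\in Z$, let $\Pi_z$ be the spectral projection of $\Psi$ at $z$, and set
$$K_z=\Pi_z\Omega\Lambda^{-1}\Theta\Pi_z .$$
Let $\Pi_z^-$ be the spectral projection of $K_z$ for its negative eigenvalues. The conditions are:

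- **(C1)** $z$ is a semisimple eigenvalue of $\Psi$.
- **(C2)** $K_z$ is diagonalizable with real eigenvalues.
- **(C3)** $\operatorname{rank}(\Pi_z^-\Omega J)=\operatorname{rank}\Pi_z^-$.

**Theorem 2 (undamped case).** Let the coefficients be constant and $\omega_\Psi=0$.

- **(a)** If one of (C1)–(C3) fails at some $z\in Z$, then for a residual set of initial states every input gives an unbounded solution.
- **(b)** Suppose that, for every $z\in Z$, (C1)–(C3) hold and $K_z$ is invertible on $\operatorname{ran}\Pi_z$. Then some compensator measuring $w_{\rm out}$ gives a bounded closed-loop semigroup whose orbits all tend to $0$. If $v_0\in H^1$, then
$$\|y(t)\|+|\zeta(t)|\le C(1+t)^{-1/4}\big(\|w_0\|_{L^2}+\|v_0\|_{H^1}+|\zeta_0|\big).$$

For $(*)$, this covers both signs of $\Theta\Omega$, with a boundary measurement and a rate. In the notation of [1], take $n=1$, $\Psi=0$ and $\kappa=\Omega_1\Theta_1/\lambda_1-\Omega_2\Theta_2/\lambda_2\ne0$. That system is asymptotically stabilizable if and only if $\kappa>0$ or $\Omega_1+\rho\Omega_2\ne0$.

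Finally, replace (2) by
$$w_{\rm in}=\Gamma w_{\rm out}+BU,\tag{4}$$
with real matrices $\Gamma,B$ and $B$ injective. This includes networks with any number of boundary inputs. Choose a surjective matrix $N$ with $\ker N=\operatorname{ran}B$, and put $\mathcal Lw=N(w_{\rm in}-\Gamma w_{\rm out})$. Let $\Phi(s;x,\xi)$ be the propagator of the ODE
$$W'=M(s)W,\qquad M(s)=\Lambda^{-1}\big(\Sigma-s+\Theta(s-\Psi)^{-1}\Omega\big).\tag{5}$$

**Theorem 3 (arbitrary actuation).** System (1), (4) has a static feedback with growth bound less than $\omega$ if and only if both of the following hold:

- $\omega>\omega_\Psi$;
- on each strip $\omega\le\operatorname{Re}s\le\omega'$, the matrix $H(s)=\mathcal L\Phi(s;\cdot,0)$ satisfies $HH^*\ge cI$ for some $c>0$.

The second condition is void if $B$ is invertible.

**Limitations.** When (C1)–(C3) hold but some $K_z$ is singular on $\operatorname{ran}\Pi_z$, asymptotic stabilizability is not decided here. The static feedbacks are defined by minimization, and no bound on the dimension of the compensators is claimed.

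## 2. Preliminaries

Let $A$ be the closed operator
$$Ay=(-\Lambda w'+\Sigma w+\Theta v,\ \Omega w+\Psi v)$$
with domain $H^1\times L^2$. Put $\gamma w=(w(0),w(1))$ and $L=(-R\ \ I)$, so that $\ker L=\operatorname{ran}J$. Let $\mathbb H=\{\operatorname{Re}s\ge0\}$. The symbols $\mathcal H^2,\mathcal H^\infty$ denote Hardy spaces of the right half-plane, and hats denote Laplace transforms in time.

In the variable $\phi_i(x)=\int_0^x|\lambda_i|^{-1}$, the $i$-th transport equation is a delay line. The remaining terms of (1) are a bounded perturbation. Hence (1), (4), and its special case (1)–(2), are well posed in the standard sense:

- There is a unique solution $y\in C([0,\infty);X)$, with $\gamma w\in L^2_{\rm loc}$. Both depend continuously on $(y_0,U)$.
- It satisfies $y(t)=y_0+A\int_0^ty$ and the time-integrated boundary conditions.
- For large $\operatorname{Re}s$, the problem $(s-A)y=y_0$, $w_{\rm in}-\Gamma w_{\rm out}=b$ has a unique solution, and $|\gamma w|\le C(\|y_0\|+|b|)$.

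We use two reductions. In (2) we absorb $Qw_-(t,0)$ into $U$, so $Q=0$. Also, replacing $y$ by $e^{-\omega t}y$ subtracts $\omega$ from $\Sigma$, $\Psi$ and all growth bounds. We call this *shifting*.

The equation $(s-A)(W,V)=(w_0,v_0)$ is equivalent to
$$W'=MW+h,\qquad h=\Lambda^{-1}\big(w_0+\Theta(s-\Psi)^{-1}v_0\big),\qquad V=(s-\Psi)^{-1}(\Omega W+v_0).\tag{6}$$
For $\operatorname{Re}s\ge\omega>\omega_\Psi$, Cramer's rule gives $\|(s-\Psi)^{-1}\|_\infty\le C_\omega/(1+|s|)$. Differentiating $|W|^2$ in (5) then gives
$$|\Phi(s;x,\xi)|\le C_\omega e^{T|\operatorname{Re}s|},\qquad T=\|\Lambda^{-1}\|_\infty.\tag{7}$$

We use four classical results.

- **Gearhart–Prüss [6].** A $C_0$-semigroup on a Hilbert space has growth bound less than $\omega$ if its resolvent exists and is uniformly bounded on $\operatorname{Re}s\ge\omega$.
- **Datko [7].** Such a semigroup is exponentially stable if all its orbits are square integrable.
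- **Matrix corona theorem [8].** A matrix function $G\in\mathcal H^\infty$ with $GG^*\ge cI$, $c>0$, has a right inverse in $\mathcal H^\infty$.
- **Coprime factorization [9].** Let $\mathcal R$ be the set of real proper rational matrices without poles in $\mathbb H$. Every real strictly proper rational matrix equals $N_0D_0^{-1}$, where $S_1D_0+S_2N_0=I$ for some $N_0,D_0,S_1,S_2\in\mathcal R$ with $D_0(\infty)=S_1(\infty)=I$.

**Lemma 1.** A $C_0$-semigroup $S$ on $X$ whose orbits solve (1), (4), for suitable inputs, is the closed loop of a static feedback.

*Proof.* Divide $y(t)-y_0=A\int_0^ty$ by $t$ and use that $A$ is closed. This shows that the generator $A_S$ is a restriction of $A$, and that $\mathcal Lw=0$ on its domain.

Fix a large real $s_0$. For $y\in H^1\times L^2$ put $\tilde y=(s_0-A_S)^{-1}(s_0-A)y$, and define $F$ by $BFy=\tilde w_{\rm in}-\Gamma\tilde w_{\rm out}$. If $y\in D(A_S)$, then $\tilde y=y$, so (4) holds with $U=Fy$. Conversely, if (4) holds with $U=Fy$, then $y-\tilde y$ solves the homogeneous stationary problem at $s_0$. Hence $y=\tilde y\in D(A_S)$. ∎

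## 3. Obstructions

A *test pair* consists of row vectors $f\in H^1$ and $0\ne g\in L^2$ with $f(0)=0$ and $f(1)J=0$. Its residual at $s$ is
$$r=\big(f'+f\Lambda^{-1}(\Sigma-s)+g\Omega,\quad f\Lambda^{-1}\Theta+g(\Psi-s)\big).$$

**Lemma 2.** Suppose that
$$\inf\frac{\|r\|}{(\operatorname{Re}s-\omega)\|g\|}=0,$$
where the infimum is over test pairs and $\operatorname{Re}s>\omega$. Then, for a residual set of $y_0$, every input gives $\sup_te^{-\omega t}\|y(t)\|=\infty$. If the pairs used satisfy $f(1)=0$, this also holds under (4).

*Proof.* Let $\ell(y)=\int_0^1(f\Lambda^{-1}w+gv)\,dx$. Integration by parts gives
$$\frac d{dt}\ell(y)=s\ell(y)+\int_0^1ry\,dx$$
for every input. If $\|y(t)\|\le Ce^{\omega t}$, it follows that $|\ell(y_0)|\le C\|r\|/(\operatorname{Re}s-\omega)$.

Choose pairs with $\|g_j\|=1$ and $\|r_j\|\le(\operatorname{Re}s_j-\omega)/j$. Then $j\ell_j(y_0)$ is bounded for every such $y_0$, whereas $\|j\ell_j\|\ge j$. By Banach–Steinhaus, these $y_0$ form a meagre set. ∎

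### Proof of Theorem 1(a)

For a set $\mathcal E$ of positive measure and a row $\eta\neq0$, take
$$g=|\mathcal E|^{-1/2}1_{\mathcal E}\,\eta,\qquad f(x)=x\int_0^1g\Omega-\int_0^xg\Omega.$$
Then $f(0)=f(1)=0$. For bounded $s$ and $\eta$,
$$\|r\|\le C|\mathcal E|^{1/2}+\operatorname*{ess\,sup}_{\mathcal E}|\eta(\Psi-s)|.\tag{8}$$
The essential range of $\Psi$ is compact. So it contains a matrix $\Psi_*$ with an eigenvalue $s$ of real part $\omega_\Psi$. Let $\eta$ be a corresponding left eigenvector. Choose sets $\mathcal E$ with $|\mathcal E|\to0$ on which $|\Psi-\Psi_*|\to0$ uniformly. Then $\|r\|\to0$, and Lemma 2 applies to every $\omega<\omega_\Psi$. Intersect the residual sets for $\omega=\omega_\Psi-1/j$, $j\ge1$. The proof is also valid under (4). ∎

### Proof of Theorem 2(a)

We apply Lemma 2 with $\omega=0$ and drop the subscript $z$.

*(C1) fails.* Take rows with $\eta_1(\Psi-z)=0$ and $\eta_2(\Psi-z)=\eta_1\ne0$. In (8) use $s=z+\varepsilon$, $\eta=\eta_1+\varepsilon\eta_2$ and $|\mathcal E|=\varepsilon^4$. Since $\eta(\Psi-s)=-\varepsilon^2\eta_2$, we get $\|r\|=O(\varepsilon^2)$, while $\operatorname{Re}s=\varepsilon$.

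From now on assume (C1). Fix a row $\eta=\eta\Pi$, a number $\mu$ and a smooth function $\chi$. Choose $\tilde\eta$ with $\tilde\eta(\Psi-z)=\eta\Omega\Lambda^{-1}\Theta(I-\Pi)$. For large $\nu$ with $\operatorname{Re}\nu\ge0$, put $e_\nu=e^{\nu(x-1)}$ and
$$s=z-\frac\mu\nu,\qquad g=\chi e_\nu\Big(\eta+\frac{\tilde\eta}\nu\Big),\qquad f=e_\nu\Big(-\frac{\chi\eta\Omega}\nu+\frac{f_2}{\nu^2}\Big),$$
where $f_2=\chi'\eta\Omega+\chi\eta\Omega\Lambda^{-1}(\Sigma-z)-\chi\tilde\eta\Omega$. Substitution gives, uniformly in $x$,
$$r=\big(0,\ \nu^{-1}\chi e_\nu\,\eta(\mu-K)\big)+O(|\nu|^{-2}).\tag{9}$$

*(C2) fails.* Take $0\neq\chi\in C_c^\infty(0,1)$, $\mu\notin\mathbb R$ and $\nu=i\xi$. Choose the sign of $\xi$ so that $\operatorname{Re}s=|\operatorname{Im}\mu|/|\xi|$. As $|\xi|\to\infty$, the quotient in Lemma 2 tends to
$$\frac{|\eta(\mu-K)|}{|\operatorname{Im}\mu|\,|\eta|}.$$
This vanishes if $\eta$ is a left eigenvector for a nonreal eigenvalue $\mu$. If instead $\eta_1,\eta_2$ is a left Jordan chain at a real eigenvalue $\kappa$, take $\mu=\kappa+i\varepsilon$ and $\eta=\eta_1+i\varepsilon\eta_2$. The limit is then $O(\varepsilon)$.

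*(C2) holds and (C3) fails.* There are nonzero rows with $\eta_jK=\kappa_j\eta_j$, for distinct $\kappa_j<0$, such that $\sum_j\eta_j\Omega J=0$. Use the construction with
$$\chi=1,\qquad \eta=\kappa_j\eta_j,\qquad \mu=\kappa_j,\qquad \nu=-\kappa_j/\varepsilon.$$
For every $j$ this gives $s=z+\varepsilon$. Sum the resulting pairs over $j$. By (9), $\|r\|=O(\varepsilon^2)$. Also
$$f(0)=O(\varepsilon^2),\qquad f(1)J=\varepsilon\sum_j\eta_j\Omega J+O(\varepsilon^2)=O(\varepsilon^2).$$
Subtracting an affine function of size $O(\varepsilon^2)$ from $f$ produces a test pair, still with $\|r\|=O(\varepsilon^2)$. Finally,
$$\varepsilon^{-1}\|g\|^2\to\int_0^\infty\Big|\sum_j\kappa_je^{\kappa_jt}\eta_j\Big|^2dt>0.$$
The quotient in Lemma 2 is therefore $O(\varepsilon^{1/2})$. ∎

## 4. Proof of Theorem 1(b)

We minimize the output $o(t)=w_+(t,1)$ with no penalty on the input, as in cheap or minimum-variance control.

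Shift so that $\omega_\Psi<0$ and the system with $U=0$ is exponentially stable. For $U\in L^2(0,\infty)$ we then have $o=\mathcal Oy_0+\mathcal TU$, where $\mathcal O$ and $\mathcal T$ are bounded operators into $L^2(0,\infty)$. By (6),
$$\hat w(s,x)=\Phi(s;x,1)J\hat o(s)-\int_x^1\Phi(s;x,\xi)h(s,\xi)\,d\xi.\tag{10}$$

For $y_0=0$ this gives $\hat U=\Delta\hat o$, where $\Delta(s)=(I\ \ 0)\Phi(s;0,1)J$. Since $\hat U(s)$ can be any vector, the square matrix $\Delta(s)$ is invertible for $\operatorname{Re}s>0$. By (7), $e^{-Ts}\Delta\in\mathcal H^\infty$. This has two consequences.

1. We have $\|U\|\le C\|\mathcal TU\|$, so $\mathcal T$ is injective with closed range.
2. This range contains every $o\in L^2$ supported in $[T,\infty)$. Indeed, $\Delta\hat o=(e^{-Ts}\Delta)(e^{Ts}\hat o)\in\mathcal H^2$ is the transform of an input producing $o$.

By the first fact, $\|\mathcal Oy_0+\mathcal TU\|$ has a unique minimizer $U$, which is a bounded linear function of $y_0$. The tail of an optimal input is optimal for the state reached, since otherwise it could be replaced by a better tail. So the optimal trajectories form a bounded $C_0$-semigroup $S$. By Lemma 1, it comes from a static feedback.

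The optimal output is orthogonal to $\operatorname{ran}\mathcal T$. By the second fact, it vanishes for $t>T$. Hence $\hat o$ is entire, and $|\hat o|\le C\|y_0\|$ on each vertical strip.

By (6), (7) and (10), the resolvent $y_0\mapsto\hat y(s)$ of $S$ extends holomorphically to $\operatorname{Re}s>\omega_\Psi$. The extension is bounded on each strip $\omega\le\operatorname{Re}s\le1$ with $\omega>\omega_\Psi$. It is bounded on $\operatorname{Re}s\ge1$ because $S$ is bounded. A resolvent blows up on approach to the spectrum, so the extension is the resolvent throughout $\operatorname{Re}s>\omega_\Psi$.

Gearhart–Prüss gives growth bound at most $\omega_\Psi$, and part (a) gives equality. ∎

## 5. Finite-dimensional compensators

In this section, either $\omega_\Psi<0$ and $Z=\emptyset$, or the hypotheses of Theorem 2(b) hold. In both cases $M$ is holomorphic near $\mathbb H\setminus Z$.

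Call solutions of (5) *free*. A constant $m_+\times2m$ matrix $P_z$ is *good at* $z\in Z\cup\{\infty\}$ if all free solutions satisfy
$$\|W\|_\infty\le C\big(|P_z\gamma W|+|LW(1)|\big)$$
uniformly for $s\in\mathbb H\setminus Z$ near $z$. Free solutions form an $m$-dimensional space. So such an estimate also shows that the $m$ boundary values on its right side can be prescribed arbitrarily.

We find a good matrix at each point of $Z\cup\{\infty\}$, and then combine these matrices into one rational boundary condition.

### 5.1 High frequencies

The idea that couplings between different speeds are negligible at high frequency is classical; see [10].

**Lemma 3.** For large $s\in\mathbb H$ and any $h\in L^2$, every solution of $W'=MW+h$ satisfies $\|W\|_\infty\le Cd$, where
$$d=|W_+(0)|+|LW(1)|+\|h\|.$$
In particular, $P_\infty\gamma W=W_+(0)$ is good at $\infty$.

*Proof.* Write $M=-s\Lambda^{-1}+\tilde M$, where $\tilde M=\Lambda^{-1}\Sigma+O(1/|s|)$. Integrate each component from its inflow end. All the exponential kernels have modulus at most $1$. Gronwall's inequality from $x=1$ gives
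$$\|W_-\|_\infty\le C(\|W_+\|_\infty+d).$$

For $i\le m_+<j$, the component $W_j$ contributes $\int_0^x\tilde M_{ij}u\,d\xi$ to $W_i(x)$, where $u(\xi)=e^{-s(\phi_i(x)-\phi_i(\xi))}W_j(\xi)$. On $(0,x)$,
$$|u|\le\|W\|_\infty,\qquad|u'-s(\phi_i'+\phi_j')u|\le C\|W\|_\infty+|h|.$$
The function $\phi_i'+\phi_j'$ is bounded above and away from zero. So we can choose $\chi\in C^1$ with
$$\|\chi(\phi_i'+\phi_j')-(\Lambda^{-1}\Sigma)_{ij}\|_{L^1}\le\varepsilon.$$
Integrating $s^{-1}\chi u'$ by parts gives
$$\Big|\int_0^x\tilde M_{ij}u\,d\xi\Big|\le(\varepsilon+C_\varepsilon/|s|)(\|W\|_\infty+d).$$
Gronwall's inequality from $x=0$ now yields
$$\|W_+\|_\infty\le Cd+C(\varepsilon+C_\varepsilon/|s|)(\|W_+\|_\infty+d).$$
Take $\varepsilon$ small and then $|s|$ large. ∎

### 5.2 Imaginary eigenvalues

Fix $z\in Z$, drop its subscript, and put $\delta=s-z$. Let $\mathsf b=\Lambda^{-1}\Theta|_{\operatorname{ran}\Pi}$ and $\mathsf c=\Pi\Omega$. By (C1), $M$ has a simple pole at $z$ with residue $E=\mathsf{bc}$.

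Since $K=\mathsf{cb}$ is invertible on $\operatorname{ran}\Pi$, we have $\mathbb C^m=\operatorname{ran}\mathsf b\oplus\ker\mathsf c$. The matrix $E$ is similar to $K$ on the first summand and zero on the second. By (C2), it is diagonalizable with real eigenvalues $\kappa$. Its eigenprojections $\pi_\kappa$ satisfy
$$\pi_0\mathsf b=0,\qquad\mathsf c\pi_0=0,\qquad\pi_-:=\sum_{\kappa<0}\pi_\kappa=\mathsf bK^{-1}\Pi^-\Omega .$$

Let $\pi_\kappa(s)$ be the Riesz projection of the holomorphic matrix $\delta M(s)$ for its eigenvalues near $\kappa$. Put $\Xi(s)=\sum_\kappa\pi_\kappa(s)\pi_\kappa=I+O(\delta)$. Then
$$\Xi^{-1}M\Xi=E/\delta+D(s),$$
where $D$ is holomorphic at $z$ and commutes with every $\pi_\kappa$.

Set $x_\kappa=0$ for $\kappa<0$ and $x_\kappa=1$ for $\kappa\ge0$. The free solutions are
$$W=\Xi\,\check W,\qquad\check W(x)=\sum_\kappa e^{(\kappa/\delta+D(s))(x-x_\kappa)}c_\kappa,\qquad c_\kappa\in\operatorname{ran}\pi_\kappa.\tag{11}$$
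These exponentials are uniformly bounded for $s\in\mathbb H\setminus Z$ near $z$, because $\operatorname{Re}(1/\delta)\ge0$.

**Lemma 4.** There are good matrices $P_z$, $z\in Z$, with $P_{\bar z}=\overline{P_z}$.

*Proof.* Let $q=\operatorname{rank}\pi_-$. By (C3), $\pi_-J$ has rank $q$, so $\ker L\cap\ker\pi_-$ has dimension $m_+-q$. Choose a matrix $L'$ with $m_+-q$ rows that is injective on this space. Identify $\operatorname{ran}\pi_-$ with $\mathbb C^q$ and put
$$P_z\gamma W=(\pi_-W(0),\,L'W(1)).$$
From (11),
$$|\pi_-\check W(1)|\le C|\pi_-\check W(0)|,\qquad\|\check W\|_\infty\le C\big(|\pi_-\check W(0)|+|\check W(1)|\big).$$
The map $(\pi_-,L,L')$ is injective. Hence $\|\check W\|_\infty\le C(|P_z\gamma\check W|+|L\check W(1)|)$. Replacing $\check W$ by $W$ causes an error $O(|\delta|\,\|W\|_\infty)$, which is absorbed. For $z=0$ make real choices, and at conjugate points make conjugate choices. ∎

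### 5.3 One rational boundary condition

We adapt the classical method of splitting off a rational unstable part and approximating the rest (see [9], [11]). A factor $\beta$ handles the lack of continuity at $Z\cup\{\infty\}$.

**Lemma 5.** There is $P\in\mathcal R$ with $P(\infty)=P_\infty$ such that all free solutions satisfy
$$\|W\|_\infty\le C\big(|P(s)\gamma W|+|LW(1)|\big),\qquad s\in\mathbb H\setminus Z.\tag{12}$$
If $Z=\emptyset$, then $P$ can be chosen to act on $W(0)$ only.

*Proof.* If $Z=\emptyset$, let $\gamma W$ mean $W(0)$ throughout this proof. Two facts hold uniformly on $\mathbb H\setminus Z$:

- every $b$ equals $LW(1)$ for a free solution with $\|W\|_\infty\le C|b|$;
- free solutions with $LW(1)=0$ satisfy $\|W\|_\infty\le C|\gamma W|$.

They follow from Lemmas 3 and 4 near $Z\cup\{\infty\}$, and from the Cauchy problem on the remaining compact set. Let $Y(s)=\gamma\,\Phi(s;\cdot,1)J$, an injective matrix. It suffices to find $P$ with $|Yc|\le C|PYc|$ for all $c$ and all $s\in\mathbb H\setminus Z$.

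Lagrange interpolation in the variable $(s-1)/(s+1)$ gives $P^0\in\mathcal R$ with $P^0(z)=P_z$ on $Z\cup\{\infty\}$. Near these points, goodness and continuity of $P^0$ give $|Yc|\le C|P^0Yc|$. Therefore $G=Y(P^0Y)^{-1}$ is bounded near them in $\mathbb H\setminus Z$, and has finitely many poles in $\mathbb H\setminus Z$.

Write $G=G_u+G_s$, where $G_u$ is the sum of the principal parts at these poles. Then $G_u$ is real, rational and strictly proper, and $G_s$ is holomorphic and bounded on $\mathbb H\setminus Z$. Put
$$\beta(s)=(s+1)^{-|Z|-1}\prod_{z\in Z}(s-z),$$
and factor $\beta G_u=N_0D_0^{-1}$ as in Section 2. The function $G_uD_0$ is bounded on $\mathbb H$: near $Z\cup\{\infty\}$ because $G_u$ is, and elsewhere because it equals $N_0/\beta$. So $GD_0$ is bounded. Define
$$P^1=(S_1-\beta S_2G_s)P^0+\beta S_2 .$$
Since $P^0G=I$, we have $P^1G=S_1+S_2\beta G_u=D_0^{-1}$. Hence $Y=(GD_0)P^1Y$, first off a finite set and then, by continuity, on all of $\mathbb H\setminus Z$. Thus $|Yc|\le C|P^1Yc|$.

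Because $\beta$ vanishes on $Z\cup\{\infty\}$, the function $P^1$ extends continuously to $\mathbb H\cup\{\infty\}$, with $P^1(\infty)=P_\infty$. It is holomorphic in the interior and symmetric under conjugation. By Fejér's theorem, it is a uniform limit of real polynomials in $(s-1)/(s+1)$. Adding small constants, we may keep their value at $\infty$ equal to $P_\infty$. Any such $P$ with $\|P-P^1\|_\infty\le1/(2C)$ works. ∎

### 5.4 The closed loop and the proof of Theorem 1(c)

Write $P(s)=P_\infty-C_c(s-A_0)^{-1}B_0$, with real matrices and $A_0$ Hurwitz. Impose
$$\dot\zeta=A_0\zeta+B_0\gamma w,\qquad w_+(t,0)=C_c\zeta .$$
Substituting the boundary conditions into $\gamma w$ gives the form (3). The measurement is $w_{\rm out}$, or only $w_-(t,0)$ if $Z=\emptyset$. Let $\mathcal A$ be the closed-loop operator, acting on $\mathbf y=(y,\zeta)$.

Use the equivalent norm in which $|w_i|^2$ has weight $(1+|R|^2)/|\lambda_i|$ for $i\le m_+$, and weight $1/|\lambda_i|$ otherwise. Integration by parts produces boundary terms at most $C|\zeta|^2-|w_{\rm out}|^2$. Young's inequality then gives, for some $c>0$,
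$$2\operatorname{Re}\langle\mathcal A\mathbf y,\mathbf y\rangle\le C\|\mathbf y\|^2-c|\gamma w|^2.\tag{13}$$

For $s\in\mathbb H\setminus Z$, the resolvent equation reduces to (6) with
$$LW(1)=0,\qquad P(s)\gamma W=C_c(s-A_0)^{-1}\zeta_0.\tag{14}$$
By (12), it is uniquely solvable. By (13) and the Lumer–Phillips theorem, $\mathcal A$ generates a $C_0$-semigroup.

Outside any fixed neighbourhood of $Z$, the ODE in (6) has a particular solution bounded by $C\|h\|$. This follows from Lemma 3 for large $s$, and from the Cauchy problem otherwise. Correcting it by a free solution and using (12), we obtain
$$\|(s-\mathcal A)^{-1}\mathbf y_0\|+|\gamma W|\le C\|\mathbf y_0\|\qquad\text{for }s\in\mathbb H\text{ away from }Z.\tag{15}$$

For Theorem 1(c), shift so that $\omega=0$. Then $\omega_\Psi<0$ and $Z=\emptyset$, so (15) and Gearhart–Prüss finish the proof. ∎

## 6. Proof of Theorem 2(b)

Use the compensator of Section 5.4. By (15) and Gearhart–Prüss, the growth bound is at most $0$. By (13), $e^{-\sigma t}\gamma w\in L^2$ for every $\sigma>0$. Below, $s=\sigma+i\tau$ with $0<\sigma\le1$, and constants do not depend on $\sigma$. Fix small disjoint discs around the points of $Z$.

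### Step 1. The moving states are square integrable

The resolvent identity gives
$$\hat{\mathbf y}(s)=\hat{\mathbf y}(s+1)+(s-\mathcal A)^{-1}\hat{\mathbf y}(s+1).$$
By Plancherel on the line of real part $\sigma+1$, and by (15),
$$\int_{\text{outside the discs}}\big(\|\hat{\mathbf y}\|^2+|\gamma\hat w|^2\big)\,d\tau\le C\|\mathbf y_0\|^2.\tag{16}$$

In the disc at $z$, use the notation of Section 5.2. A particular solution of $W'=MW+g$ is
$$\mathcal Gg(x)=\Xi\sum_\kappa\int_{x_\kappa}^xe^{(\kappa/\delta+D(s))(x-\xi)}\pi_\kappa\Xi^{-1}g(\xi)\,d\xi .$$
In each integral $\kappa(x-\xi)\le0$. Hence $\|\mathcal Gg\|_\infty\le C\|g\|$, and, uniformly in $x$,
$$\mathcal Gg=\sum_\kappa I_\kappa g+O(|\delta|\,\|g\|),\qquad I_\kappa g(x)=\int_{x_\kappa}^xe^{\kappa(x-\xi)/\delta}e^{D(z)(x-\xi)}\pi_\kappa g(\xi)\,d\xi.\tag{17}$$

Suppose $\kappa\ne0$ and $g$ is independent of $s$. Then $I_\kappa g(x)=F(1/\delta)$, where $F$ is the Laplace transform of a function of $L^2$ norm at most $C\|g\|$. The map $F\mapsto\delta^{-1}F(1/\delta)$ is an isometry of $\mathcal H^2$: under the Cayley transform it is rotation of the disc by $\pi$. Therefore
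$$\sup_x\int_{\mathbb R}|\delta^{-1}I_\kappa g(x)|^2\,d\tau\le C\|g\|^2\qquad(\kappa\ne0).\tag{18}$$

In (6), $h=\delta^{-1}\mathsf b\Pi v_0+O(\|y_0\|)$ in $L^2$. Since $\pi_0\mathsf b=0$,
$$\mathcal Gh=\sum_{\kappa\ne0}\delta^{-1}I_\kappa\mathsf b\Pi v_0+O(\|y_0\|).$$
By (12) and (14), the free solution $\hat w-\mathcal Gh$ is bounded by $C(|\gamma\mathcal Gh|+|\zeta_0|)$. Thus (18) bounds $\int|\hat w(s,x)|^2d\tau$ over the disc by $C\|\mathbf y_0\|^2$, uniformly in $x\in[0,1]$.

Combine this with (16), apply Plancherel and let $\sigma\downarrow0$. Since $A_0$ is Hurwitz, we obtain
$$\int_0^\infty\big(\|w\|^2+|\gamma w|^2+|\zeta|^2\big)\,dt\le C\|\mathbf y_0\|^2.\tag{19}$$

### Step 2. The semigroup is bounded

In this step, "square integrable" means on $(0,\infty)$, with norm at most $C\|\mathbf y_0\|$. By (19), the component of $v$ in the stable subspace of $\Psi$ is square integrable.

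Fix $z\in Z$. Choose a finite sum $\varphi(t)$ of decaying exponentials with $\hat\varphi(z)=1$ and $\hat\varphi=0$ on $Z\setminus\{z\}$. Define the time convolutions
$$\alpha=\varphi*\Pi v,\qquad p=\varphi*\mathsf cw.$$
Since $(s-z)\Pi\hat v=\mathsf c\hat w+\Pi v_0$, we have
$$\alpha_t=z\alpha+p+\varphi(t)\Pi v_0,\qquad\alpha(0)=0.$$
The transform of $\Pi v-\alpha$ is $\frac{1-\hat\varphi}{s-z}(\mathsf c\hat w+\Pi v_0)$. The prefactor is strictly proper and has no poles in $\mathbb H$, so $\Pi v-\alpha$ is square integrable. By (19), so are $p$ and its traces.

The equation for $w$ gives $p_x=K\alpha+e$, where
$$\hat e=\hat\varphi\,\mathsf c\Lambda^{-1}\Big((\Sigma-s)\hat w+w_0+\Theta(I-\Pi)(s-\Psi)^{-1}(\Omega\hat w+v_0)\Big).$$
Here $s\hat\varphi$ is bounded on $\mathbb H$. By (C1), $\hat\varphi(I-\Pi)(s-\Psi)^{-1}$ has no poles in $\mathbb H$. So $e$ is square integrable.

By (C2), we can choose an inner product on $\operatorname{ran}\Pi$ that makes $K$ self-adjoint. Using $\alpha=K^{-1}(p_x-e)$ and $\operatorname{Re}z=0$,
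$$\frac d{dt}\|\alpha\|^2=\big[\langle K^{-1}p,p\rangle\big]_{x=0}^{x=1}-2\operatorname{Re}\langle K^{-1}e,p\rangle_{L^2}+2\operatorname{Re}\langle\alpha,\varphi\Pi v_0\rangle_{L^2}.$$
Integration gives
$$\sup_{[0,t]}\|\alpha\|^2\le C\|\mathbf y_0\|^2+C\|\mathbf y_0\|\sup_{[0,t]}\|\alpha\|.$$
Hence $\|\alpha(t)\|\le C\|\mathbf y_0\|$.

Thus $\mathbf y$ is the sum of a bounded function and a square integrable one. By the semigroup property, for $t\ge1$,
$$\|\mathbf y(t)\|^2\le C\int_{t-1}^t\|\mathbf y\|^2\le C\|\mathbf y_0\|^2.$$

### Step 3. Decay

Normalize $\|w_0\|+\|v_0\|_{H^1}+|\zeta_0|\le1$. In the disc at $z$, put $u_0=\mathsf bK^{-1}\Pi v_0$ and $W=\hat w+u_0$. Then
$$\Pi\hat v=\delta^{-1}\mathsf cW,\qquad W'=MW+g(s),\qquad g(s)=h-Mu_0+u_0'.$$
Since $Eu_0=\mathsf b\Pi v_0$, the poles in $g$ cancel. So $g(s)=g(z)+O(\delta)$ in $L^2$, with $\|g(z)\|\le C$. By (12) and (14), $W=\mathcal Gg+W^0$, where $W^0$ is free and $\|W^0\|_\infty\le C$.

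Now use $\mathsf c\pi_0=0$. By (17) and (18), the integral of $\|\delta^{-1}\mathsf c\,\mathcal Gg\|^2\,d\tau$ over the disc is bounded. By (11),
$$|\delta^{-1}\mathsf cW^0(x)|\le C+C|\delta|^{-1}\sum_{\kappa\ne0}\exp\big(-|\kappa|\,|x-x_\kappa|\,\sigma/|\delta|^2\big).$$
Its squared $L^2(0,1)$ norm is at most $C+C\min(|\delta|^{-2},\sigma^{-1})$. The integral of this bound in $\tau$ over the disc is $O(\sigma^{-1/2})$. The remaining components $\hat w$, $(I-\Pi)\hat v$ and $\hat\zeta$ are bounded there.

Together with (16), this gives
$$\int_0^\infty e^{-2\sigma t}\|\mathbf y(t)\|^2dt\le C\sigma^{-1/2}.$$
For $t\ge1$ take $\sigma=1/t$. By Step 2,
$$t\|\mathbf y(t)\|^2\le C\int_0^t\|\mathbf y\|^2\le Ct^{1/2}.$$
This is the stated rate. Data with $v_0\in H^1$ are dense and the semigroup is bounded, so every orbit tends to $0$. ∎

**Example.** For $(*)$ with $0<\kappa=\Theta\Omega<\pi^2/16$, the single integrator
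$$\dot U=-\sqrt\kappa\,w(t,1)$$
has the properties in Theorem 2(b). It corresponds to $P\gamma W=(sW(0)+\sqrt\kappa\,W(1))/(s+\sqrt\kappa)$, whose values at $0$ and $\infty$ are good. So (12) holds unless $s+\sqrt\kappa\,e^{-s+\kappa/s}=0$ for some $s\in\mathbb H\setminus\{0\}$. Comparing moduli forces $s=\sqrt\kappa\,e^{i\vartheta}$ with $|\vartheta|\le\pi/2$. Comparing arguments then requires $\vartheta+2\sqrt\kappa\sin\vartheta\in\pi+2\pi\mathbb Z$, which is impossible.

## 7. Proof of Theorem 3

Corona problems are used for stabilization without zero speeds in [12]. The passage from finite cost to feedback is the classical linear-quadratic argument. Shift so that $\omega=0$.

*Necessity.* Let $A_F$ generate an exponentially stable closed loop. Theorem 1(a), which holds under (4), gives $\omega_\Psi<0$.

Given $b$ and $s\in\mathbb H$, choose $a$ with $Na=b$ and $|a|\le C|b|$. Let $x_i$ be the inflow end of component $i$, and put
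$$W_i^0(x)=a_i(1-|x-x_i|)\,e^{-s|\phi_i(x)-\phi_i(x_i)|},\qquad y^0=(W^0,0).$$
Then $\mathcal LW^0=b$ and $\|y^0\|+\|(s-A)y^0\|\le C|b|$. Let $W$ be the first component of
$$y^0-(s-A_F)^{-1}(s-A)y^0\in\ker(s-A).$$
It is a free solution with $\mathcal LW=b$ and $\|W\|\le C|b|$. On a strip, (7) gives $|W(0)|\le C|b|$. Since $H(s)W(0)=b$ and $b$ is arbitrary, $HH^*\ge cI$ there.

*Sufficiency.* For every $s\in\mathbb H$ and every $b$, there is a free solution with $\mathcal LW=b$ and $|\gamma W|\le C|b|$. This follows from well-posedness for large $\operatorname{Re}s$, and from the hypothesis and (7) on the remaining strip.

Apply Section 5 to the auxiliary boundary conditions (2) with $Q=R=0$. Let $G(s)a$ be the free solution with $(P\gamma W,LW(1))=a$. By (12), $G$ is bounded and holomorphic with values in continuous matrix functions of $x$. By the previous paragraph, $(\mathcal LG)(\mathcal LG)^*\ge cI$. The corona theorem gives $G_1\in\mathcal H^\infty$ with $\mathcal LGG_1=I$.

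Given $y_0$, let $y^1$ be the exponentially decaying trajectory of the auxiliary compensated system, with $\zeta_0=0$. Put
$$W=\hat w^1-GG_1\mathcal L\hat w^1,$$
and define $V$ by (6). Then $(s-A)(W,V)=y_0$ and $\mathcal LW=0$. Moreover, $W$, $V$ and $\gamma W$ have $\mathcal H^2$ norms at most $C\|y_0\|$. Thus $W_{\rm in}-\Gamma W_{\rm out}=B\hat U$ for some $U\in L^2$. By uniqueness for large $\operatorname{Re}s$, $(W,V)$ is the transform of the solution of (1), (4) with this input. Hence
$$\int_0^\infty\big(\|y\|^2+|U|^2\big)dt\le C\|y_0\|^2 .$$

The pairs $(y,U)$ of finite cost starting at $y_0$ form a nonempty closed affine subspace of $L^2(0,\infty;X)\times L^2$. Its element of least norm is unique, and is a bounded linear function of $y_0$. As in Section 4, the optimal trajectories form a $C_0$-semigroup. It is exponentially stable by Datko's theorem, and it comes from a static feedback by Lemma 1. ∎

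**Corollary (input delays).** Replace each $U_i(t)$ in (2) by $U_i(t-d_i)$, with arbitrary $d_i>0$. For every $\omega>\omega_\Psi$, some feedback of the state and the input history has growth bound less than $\omega$.

*Proof.* Represent the delays by extra transport states $e$ with $e(t,0)=U(t)$. Then $\mathcal L$ consists of $w_+(0)-Qw_-(0)-e(1)$ and $Lw(1)$. For a free solution, these can be prescribed by choosing first $w(1)$ and then $e(1)$. The bounds are uniform on strips by (7), so Theorem 3 applies. ∎
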